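# Torsion and the bifurcation of critical points: arbitrary compact symmetry and several parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that non-zero equivariant spectral flow forces bifurcation of critical points for every compact Lie group. This removes the "nice group" hypothesis introduced by Smoller and Wasserman in 1990. For problems with several parameters, we prove that the full $KO$-theoretic index of the Hessians over a disc forces bifurcation, even when its image under the $J$-homomorphism vanishes. Over a general connected parameter complex with a nondegenerate parameter, every index of infinite order does so. At an isolated degenerate parameter, the first criterion is also necessary, and the second is necessary in the stable range.

## 1. The problem and the results

Let $H$ be a real separable Hilbert space with a continuous orthogonal action of a compact Lie group $G$. A **family** over a compact space $X$ is a map $f:X\times U\to\mathbb R$, where $U\subset H$ is a ball about $0$, such that:

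- each $f_x$ is $G$-invariant and $C^2$, and $f$, $D_uf$, $D_u^2f$ are jointly continuous;
- $f_x(0)=0$, $\nabla f_x(0)=0$, and the Hessian $L_x$ of $f_x$ at $0$ is Fredholm.

A parameter $x$ is a **bifurcation point** if every neighbourhood of $(x,0)$ contains a pair $(y,u)$ with $u\ne0$ and $\nabla f_y(u)=0$. The bifurcation points form a closed set $\operatorname{Bif}(f)$, which contains no parameter where $L_x$ is invertible. We call $f$ **bifurcation-free** if this set is empty. By compactness, this means that $0$ is the only critical point of every $f_x$ in one fixed ball.

The problem is to decide **which families of Hessians force bifurcation**, whatever the higher-order terms are.

There are two natural linear invariants. For a path with invertible ends, the equivariant spectral flow $\operatorname{sf}_G(L)\in RO(G)$ was defined in [IJW]. For a path over $[-1,1]$ with finite Morse indices, it equals $[E^-(L_{-1})]-[E^-(L_1)]$. Here $E^\pm$ denote the positive and negative spectral subspaces.

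For the second invariant, forget $G$. The space $\mathcal F$ of selfadjoint Fredholm operators with essential spectrum on both sides of $0$ classifies $KO^1=KO^{-7}$ [AS]. Its subspace $\mathcal F^\times$ of invertible operators is contractible, by Kuiper's theorem. If $L$ is invertible over $A\subset X$, adding a fixed element of $\mathcal F^\times$ as a direct summand therefore defines
$$\operatorname{ind}L\in KO^1(X,A).$$
This index is natural, homotopy invariant and additive. Write $\operatorname{ch}_kL\in H^k(X,A;\mathbb Q)$ for the degree $k$ part of the Chern character of its complexification. These classes vanish unless $k\equiv1\pmod4$. For a finite CW pair, they all vanish exactly when $\operatorname{ind}L$ is torsion.

### Previous results

*One parameter.* Without symmetry, non-zero spectral flow forces bifurcation [FPR, PeW]. Alexander and Fitzpatrick [AF] proved the converse at an isolated degenerate parameter.

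Smoller and Wasserman [SW] call $G$ *nice* if representations with $G$-homotopy equivalent one-point compactifications are isomorphic. For nice $G$ and finite Morse indices, they proved that $\operatorname{sf}_G(L)\neq0$ forces bifurcation. Izydorek, Janczewska, Starostka and Waterstraat [IJSW1] extended this to arbitrary Fredholm Hessians, again for nice $G$. The recent criteria of [GPW] use only the integer spectral flows on fixed subspaces. Already $\mathbb Z/5$ is not nice, and to my knowledge the question for general $G$ has remained open.

*Several parameters.* Bartsch's fibrewise Conley index [B] detects the fibre homotopy type of the sphere bundle of $E^-$. Stably, this is the image of $E^-$ under the $J$-homomorphism. The non-variational criteria of [Pe], applied to Hessians in [SkW], also take values in finite $J$-groups. Among the rational classes, only degree one was treated. Portaluri and Waterstraat [Po, PoW] showed that on a closed connected orientable $n$-manifold with a nondegenerate parameter, $\operatorname{ch}_1L\ne0$ implies $\dim\operatorname{Bif}(f)\ge n-1$.

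### New results

**Theorem A.** *Let $G$ be any compact Lie group, and let $f$ be a family over $[-1,1]$ with $L_{\pm1}$ invertible. If $\operatorname{sf}_G(L)\ne0$, then $f$ has a bifurcation point.*

**Theorem B.** *Let $f$ be a family over the disc $D^k$ with $L$ invertible over $S^{k-1}$. If $\operatorname{ind}L\neq0$ in $KO^1(D^k,S^{k-1})\cong\widetilde{KO}(S^{k-1})$, then $f$ has a bifurcation point.*

**Theorem C.** *Let $(X,A)$ be a finite CW pair with $X$ connected and $A\ne\emptyset$. Let $f$ be a family over $X$ with $L$ invertible over $A$.*

1. *If $\operatorname{ind}L\in KO^1(X,A)$ has infinite order, then $f$ has a bifurcation point.*
2. *If $X$ is a closed oriented smooth $n$-manifold and $\operatorname{ch}_kL\ne0$ in $H^k(X;\mathbb Q)$, then $\operatorname{Bif}(f)$ has covering dimension at least $n-k$.*

**Theorem D (converse).** *Let $L$ be a continuous family over $D^k$ of equivariant selfadjoint Fredholm operators, invertible except at $x=0$. Assume one of the following.*

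- *(a) $k=1$ and $\operatorname{sf}_G(L)=0$.*
- *(b) $k\ge2$, $G$ is trivial and $\operatorname{ind}L=0$. In addition, for small $x\ne0$, the Schur complement (1) of $L_x$ on $\ker L_0$ has at least $k$ positive and $k$ negative eigenvalues.*

*Then there is a family $f:D^k\times H\to\mathbb R$ with Hessians $L$ such that no $f_x$ has a non-zero critical point.*

Thus, at an isolated degenerate parameter, $\operatorname{sf}_G$ is a complete invariant for one-parameter bifurcation with any compact Lie symmetry. Without symmetry, $\operatorname{ind}$ is a complete invariant for any number of parameters in the stable range.

**Example 1.** Let a generator of $G=\mathbb Z/5$ act on $\mathbb C_a$ by $e^{2\pi ia/5}$. Put $V_0=\mathbb C_1\oplus\mathbb C_1$, $V_1=\mathbb C_2\oplus\mathbb C_3$ and $L_x=xI_{V_0}\oplus(-xI_{V_1})$. The map $(z_1,z_2)\mapsto(z_1^2,z_2^3)$ induces an equivariant map of unit spheres of degree $6$. Changing it near one orbit gives degree $1$, hence a $G$-homotopy equivalence. So the equivariant Conley indices for $x<0$ and $x>0$ agree, and all fixed-space spectral flows vanish. Theorem A still forces bifurcation.

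**Example 2.** For $x=(s,h)\in\mathbb R\oplus\mathbb H$, let $L_x$ be the sum of $24$ copies of $\left(\begin{smallmatrix}s&h\\ \bar h&-s\end{smallmatrix}\right)$ acting on $\mathbb H^2$. Then $E^-$ is $24$ times the generator of $\widetilde{KO}(S^4)=\mathbb Z$, so its image in $J(S^4)=\mathbb Z/24$ is zero. Theorem B still forces bifurcation.

**Example 3 (subharmonics).** Consider $\ddot u+\nabla W_x(t,u)=0$ for $x\in[-1,1]$, with $W$ smooth, $1$-periodic in $t$, and $\nabla W_x(t,0)=0$. Let $i_x(\omega)$ be Bott's index, the Morse index of the linearization under the condition $u(t+1)=\omega u(t)$. Suppose the linearizations at $x=\pm1$ have no non-zero $n$-periodic solution. If $i_{-1}(\omega)\ne i_1(\omega)$ for a single $\omega$ with $\omega^n=1$, then non-zero $n$-periodic solutions bifurcate. Indeed, the action functional on $H^1(\mathbb R/n\mathbb Z)$ is $\mathbb Z/n$-invariant, and $i_x(\omega)$ is the multiplicity of $\omega$ in $E^-(L_x)\otimes\mathbb C$.

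### Method

The starting point is the key idea of [IJSW2]. An equivariant cogredient parametrix, followed by an invariant finite-dimensional approximation, turns the spectral flow into a difference of two negative eigenspaces. We apply this to nonlinear families over discs.

We then replace the Conley index, which is a homotopy type, by a closed smooth manifold. Its diffeomorphism type is constant in bifurcation-free families, and Reidemeister torsion and higher torsion recover the negative eigenspaces from it. The cubic function used to construct this manifold adapts the doubling trick for generating functions in [ACGK]. Higher torsion of related tube bundles is used for Legendrians in [AIS].

## 2. Reduction to finite dimensions

Suppose $H=V\oplus V^\perp$ and the block $L^{22}$ of $L$ on $V^\perp$ is invertible. Then
$$\ell=L^{11}-L^{12}(L^{22})^{-1}L^{21},\qquad 
T=\begin{pmatrix}I&0\\-(L^{22})^{-1}L^{21}&I\end{pmatrix}
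\tag{1}$$
satisfy $T^*LT=\ell\oplus L^{22}$. We call $\ell$ the Schur complement on $V$.

**Lemma 1.** *Let $f$ be a family over $D^k$. There are a finite-dimensional invariant subspace $V$, a family $\varphi$ on $V$ with Hessians $\ell_x$, and a continuous map $T:D^k\to GL(H)^G$ such that*
$$T_x^*L_xT_x=\ell_x\oplus L'_x,$$
*with every $L'_x$ invertible. If $f$ is bifurcation-free, so is $\varphi$.*

*Proof.* We may assume $\dim H=\infty$. We first construct the parametrix of [FPR, IJSW2] over $D^k$.

Choose $\delta>0$ so that all essential spectra miss $[-\delta,\delta]$. Choose a continuous real function $g$ with $g(s)=1/s$ for $|s|\ge\delta$. For $|x-y|$ uniformly small, the binomial series defines
$$N(x,y)=\bigl(I+g(L_x)(L_y-L_x)\bigr)^{-1/2}\in GL(H)^G.$$
Let $a,b,\nu$ be the classes of $L_x,L_y,N(x,y)$ modulo compact operators. Then $\nu=(a^{-1}b)^{-1/2}$ and $\nu^*=a\nu a^{-1}$, so $\nu^*b\nu=a$.

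Let $S$ be $L_0$ plus the orthogonal projection onto its kernel. For large $m$, put $x_j=jx/m$ and
$$M_x=N(x_{m-1},x_m)\cdots N(x_0,x_1)\,|S|^{-1/2}.$$
Then $M_x^*L_xM_x=Q+K_x$, with $Q=\operatorname{sign}S$ and $K_x$ compact. Replace $f_x$ by $f_x\circ M_x$.

Apply the Peter–Weyl theorem to the two eigenspaces of $Q$; compare [IJSW2, §3.2]. This gives finite-rank orthogonal projections $P_n$ that commute with $G$ and $Q$ and converge strongly to $I$. For large $n$ we have $\|(I-P_n)K_x\|<1$ for all $x$. With $V=P_nH$, the block of $Q+K_x$ on $V^\perp$ is then invertible, and (1) gives the splitting.

The implicit function theorem solves $(I-P_n)\nabla f_x(v+y)=0$ for $y=y(x,v)\in V^\perp$ near $D^k\times\{0\}$. The solution is equivariant by uniqueness. Put $\varphi_x(v)=f_x(v+y(x,v))$. Then $\nabla\varphi_x(v)=\nabla f_x(v+y(x,v))$. Hence $\varphi$ is a family of $C^2$ functions whose Hessians are the Schur complements, and its small non-zero critical points give small non-zero critical points of $f$. ∎

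The equivariant spectral flow is additive, vanishes on invertible paths, and is unchanged by $L\mapsto T^*LT$ [IJSW2, §§2 and 3.4]. So for $k=1$,
$$\operatorname{sf}_G(L)=[E^-(\ell_{-1})]-[E^-(\ell_1)].\tag{2}$$

For $k\ge2$ and $L$ invertible over $S^{k-1}$, we have
$$\operatorname{ind}L=0\iff E^-(\ell)\to S^{k-1}\text{ is stably trivial}.\tag{3}$$
To see this, note first that $\operatorname{ind}L=\operatorname{ind}\ell$, by Kuiper's theorem and additivity. Suppose $E^-(\ell)$ is stably trivial. After adding a constant invertible summand, $\ell|_{S^{k-1}}$ extends to an invertible symmetric family over $D^k$. A linear homotopy then gives $\operatorname{ind}\ell=0$.

Consequently $[E^-(\ell)]\mapsto\operatorname{ind}\ell$ is a well-defined homomorphism $\widetilde{KO}(S^{k-1})\to KO^1(D^k,S^{k-1})$. It is onto, by [AS] and Lemma 1 applied to quadratic families. The two groups are isomorphic and finitely generated, so it is bijective. This proves (3).

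## 3. A closed manifold attached to an isolated critical point

Write $S(E)$ for the unit sphere or sphere bundle of $E$. The group acts trivially on $\mathbb R$.

**Proposition 2.** *Let $\varphi$ be a bifurcation-free family over $D^k$ on a finite-dimensional space $V$, with invertible Hessians over $S^{k-1}$. Then, for smooth representatives $E^\pm\to S^{k-1}$ of its spectral bundles,*
$$S(E^-\oplus\mathbb R)\times_{S^{k-1}}S(E^+\oplus\mathbb R)\longrightarrow S^{k-1}$$
*is smoothly and equivariantly isomorphic to a product bundle. For $k=1$, this says that its two fibres are $G$-diffeomorphic.*

*Proof.* **Step 1: normalization.** For $x\in S^{k-1}$, put $q_x(v)=|v_+|^2-|v_-|^2$, where $v_\pm$ are the components of $v$ in $E^\pm_x$. Attach a collar to $D^k$. Along it, deform $\varphi_x$ linearly to its quadratic part, and then linearly to $q_x$. Next deform $x\mapsto E_x^-$ to a smooth map into the manifold of invariant subspaces of $V$. Keep the family constant along the rest of the collar.

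All Hessians on the collar are invertible, so the enlarged family is bifurcation-free. Replace $\varphi_x(v)$ by $r^{-2}\varphi_x(rv)$ for small $r$. Now $0$ is the only critical point of each $\varphi_x$ in the closed unit ball. Moreover, $\varphi_x=q_{x/|x|}$ for $x$ near $S^{k-1}$, and this is smooth in $(x,v)$.

**Step 2: a bundle of hypersurfaces.** Let
$$\Sigma=\{(v,w)\in V\times\mathbb R:|v|^2+w^2=1\}.$$
Fix a smooth nondecreasing function $b:\mathbb R\to[-1,1]$ with $b(w)<0$ for $w\le\frac12$ and $b(w)=1$ for $w\ge\frac34$. Regard $\varphi_x(v)$ and $b(w)$ as functions on $\Sigma$.

On the hemisphere $w>0$, $v$ is a coordinate. Hence $|d\varphi_x|\ge c>0$ on the band $\frac12\le w\le\frac34$, uniformly in $x$. Choose $\varepsilon>0$ with $3\varepsilon^3\max|db|<c$. On $\Sigma\times\mathbb R$, define
$$P(w,t)=t^3-3\varepsilon^2b(w)t,\qquad F_x(v,w,t)=\varphi_x(v)+P(w,t).$$
A critical point of $F_x$ satisfies
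$$t^2=\varepsilon^2b(w),\qquad d\varphi_x=3\varepsilon^2t\,db.$$
The first equation gives $w>\frac12$ and $|t|\le\varepsilon$. The second then fails on the band, and above the band it forces $v=0$. So the only critical points are $(0,1,\pm\varepsilon)$, with values $\mp2\varepsilon^3$.

Thus $0$ is a regular value of every $F_x$. The zero sets lie in a fixed compact set. Both properties survive a perturbation of $\varphi$ that is uniformly $C^1$-small in $v$. By smoothing and averaging over $G$, we can therefore make $\varphi$ smooth in $(x,v)$, keeping both properties and leaving $\varphi$ unchanged near $S^{k-1}$.

Now $\{F=0\}\to D^k$ is a proper invariant submersion. Parallel transport along rays, using an invariant connection, trivializes it equivariantly.

**Step 3: the fibres over $S^{k-1}$.** Here $F_x^{-1}(0)$ is given by
$$|v_\pm|^2=\alpha_\pm(w,t),\qquad \alpha_\pm=\tfrac12\bigl(1-w^2\mp P\bigr).\tag{4}$$
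We claim that the planar region
$$R=\{\alpha_+\ge0,\ \alpha_-\ge0\}=\{|P|\le1-w^2\},$$
which does not depend on $x$, is a smooth quadrilateral.

Both $\alpha_\pm$ vanish exactly at the four points $(-1,0)$, $(1,0)$ and $(1,\pm\sqrt3\,\varepsilon)$. At these points $w\neq0$ and $\partial_tP\neq0$, so $d\alpha_+$ and $d\alpha_-$ are independent.

Suppose $\alpha_+=\partial_t\alpha_+=0$ at a point of $R$. Then $t^2=\varepsilon^2b(w)$, so $w>\frac12$ and $-2t^3=P=1-w^2\ge0$. Hence $t\le0$, and
$$2\partial_w\alpha_+=-2w+3\varepsilon^2b'(w)t<0.$$
The symmetry $t\mapsto-t$ treats $\alpha_-$. So $R$ is a compact surface with four corners, and $\alpha_\pm$ are defining functions for its sides.

There is a unique $w_1\in(\frac12,1)$ with $2\varepsilon^3\max(b(w_1),0)^{3/2}=1-w_1^2$. For $-1<w\le w_1$, the slice of $R$ at $w$ is an interval. It varies continuously and shrinks to a point at $w=-1$. Thus $R\cap\{w\le w_1\}$ is a disc.

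For $w\ge w_1$, the cubic $P(w,\cdot)$ has three intervals of monotonicity. The map $(w,t)\mapsto(w,P)$ sends each corresponding part of $R$ homeomorphically onto the triangle $\{(w,y):w_1\le w\le1,\ |y|\le1-w^2\}$. These three triangles are attached along consecutive subintervals of the slice $w=w_1$. Hence $R$ is a disc, which proves the claim.

The sides of $R$ lie alternately in $\{\alpha_+=0\}$ and $\{\alpha_-=0\}$. Choose a diffeomorphism of surfaces with corners $(s_-,s_+):R\to[-1,1]^2$ taking $\{\alpha_\pm=0\}$ to $\{s_\pm^2=1\}$. Two defining functions differ by a positive smooth factor, so $1-s_\pm^2=\gamma_\pm^2\alpha_\pm$ with $\gamma_\pm>0$ smooth on $R$. By (4),
$$(v,w,t)\longmapsto\bigl((\gamma_-v_-,s_-),\ (\gamma_+v_+,s_+)\bigr)$$
maps $F_x^{-1}(0)$ to $S(E_x^-\oplus\mathbb R)\times S(E_x^+\oplus\mathbb R)$. Its inverse recovers $(w,t)$ from $(s_-,s_+)$ and then divides by $\gamma_\pm$. Both maps are equivariant and smooth, also in $x$. ∎

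## 4. Proof of Theorem A

The next proposition is a variant of de Rham's theorem that a linear action on a sphere is determined by its equivariant diffeomorphism type. The proof follows the method of Franz and de Rham.

**Proposition 3.** *For $i=0,1$, let $V_i,W_i$ be finite-dimensional unitary representations of a compact Lie group $G$, with $V_i^G\neq0$. If the manifolds $Y_i=S(V_i)\times S(W_i\oplus\mathbb R)$ are $G$-diffeomorphic, then $V_0\cong V_1$ as real representations.*

We use the standard properties of Reidemeister torsion [M] and two classical results.

- **Illman's theorem [Il].** For a finite group, a smooth $G$-manifold has a smooth equivariant triangulation, and any two such triangulations have $G$-isomorphic equivariant subdivisions.
- **Franz's independence lemma** (see [M, §12]). Let integers $a_j$, $j\in(\mathbb Z/n)^\times$, satisfy $\sum a_j=0$ and $a_j=a_{-j}$. If $\prod_j(\zeta^j-1)^{a_j}=1$ for every $n$-th root of unity $\zeta\ne1$, then all $a_j$ vanish.

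*Proof.* Elements of finite order are dense in $G$, and representations are determined by their characters. So we may assume that $G$ is cyclic of order $n$.

**Definition of the torsion.** Let $\psi:G\to S^1$ be a non-trivial character. Let $Y$ be a finite $G$-CW complex on whose homology $G$ acts trivially. The complex $C_*(Y)\otimes_{\mathbb ZG}\mathbb C_\psi$ is then acyclic. It has one basis vector for each orbit of cells whose stabilizer lies in $\ker\psi$, and these vectors are determined up to scalars of modulus one.

Let $\Delta_\psi(Y)$ be the logarithm of the modulus of its torsion. We normalize so that the complex $\mathbb C\xrightarrow{z}\mathbb C$ in degrees $1,0$ gives $\log|z|$. This is the usual torsion of $Y/\ker\psi$ relative to the locus where $G/\ker\psi$ does not act freely. It is invariant under equivariant subdivision [M]. By Illman's theorem, it is therefore invariant under $G$-diffeomorphisms.

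**Computation.** For a character $\chi$ of order $d$, choose $h_\chi\in G$ with $\chi(h_\chi)=e^{2\pi i/d}$. Let $V=\mathbb C_{\chi_1}\oplus\dots\oplus\mathbb C_{\chi_r}$ and $Z=S(W\oplus\mathbb R)$, with $W$ unitary. We claim that
$$\Delta_\psi(S(V)\times Z)=2\sum_{j:\ \ker\chi_j\subset\ker\psi}\log|\psi(h_{\chi_j})-1|.\tag{5}$$

Give the circle $S(\mathbb C_\chi)$ the cell structure with vertices at the $d$-th roots of unity. With $K=\ker\chi$, its chain complex is
$$\mathbb Z[G/K]\xrightarrow{\,h_\chi-1\,}\mathbb Z[G/K].$$
Give $S(V)$ and $Z$ their cell structures as joins of circles and, for $Z$, a copy of $S^0$. The product structure has a subdivision that is a smooth equivariant triangulation, so it computes $\Delta_\psi$.

Filter by the subspaces $S_j\times Z$, where $S_j=S(\mathbb C_{\chi_1}\oplus\dots\oplus\mathbb C_{\chi_j})$ and $S_0=\emptyset$. Put $K=\ker\chi_j$. The $j$-th quotient complex is the mapping cone of $(h_{\chi_j}-1)\otimes1$ on $\mathbb Z[G/K]\otimes D_*$, where
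$$D_*=\widetilde C_{*-1}(S_{j-1})\otimes C_*(Z).$$
The homology of $D_*$ has rank two, lies in even degrees, and has trivial $G$-action. After tensoring with $\mathbb C_\psi$, there are therefore two cases.

- If $K\not\subset\ker\psi$, the complex $\mathbb Z[G/K]\otimes D_*$ becomes acyclic.
- If $K\subset\ker\psi$, its homology becomes $\mathbb C^2$, in even degrees, and the endomorphism acts on it by $\psi(h_{\chi_j})-1\ne0$.

Let $u$ be an endomorphism of a based complex that is invertible on homology. The logarithmic torsion of its cone is $\sum_p(-1)^p\log|\det H_p(u)|$. This follows from the formula for the torsion of a short exact sequence [M, §3], because the contributions of the two copies of the complex cancel. Summing over the filtration gives (5).

**Conclusion.** Let $\mu_i(\chi)$ be the multiplicity of $\chi$ in $V_i$, and put
$$m(\chi)=\mu_0(\chi)+\mu_0(\bar\chi)-\mu_1(\chi)-\mu_1(\bar\chi).$$
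We must show $m=0$. We use induction on $n$.

The lowest odd degree in which $Y_i$ has homology is $\dim_{\mathbb R}V_i-1$. Hence $\sum_\chi m(\chi)=0$. If $K=\ker\chi$ is non-trivial, the induction hypothesis for the $G/K$-manifolds $Y_i^K$ gives $m(\chi)=0$. So $m$ is supported on the faithful characters. For $n\le2$ there is only one faithful character, and we are done.

For $n\ge3$, fix a generator $g$. The map $\chi\mapsto h_\chi$ is a bijection from faithful characters to generators, and $h_{\bar\chi}=h_\chi^{-1}$. Put $a_j=m(\chi)$ when $h_\chi=g^j$. Then $\sum a_j=0$ and $a_j=a_{-j}$. By (5), the equality $\Delta_\psi(Y_0)=\Delta_\psi(Y_1)$ says that
$$\prod_j|\zeta^j-1|^{a_j}=1,\qquad\zeta=\psi(g).$$
Here $\zeta$ ranges over all $n$-th roots of unity other than $1$. Pairing $j$ with $-j$ removes the absolute values. Franz's lemma now gives $m=0$. ∎

*Proof of Theorem A.* Suppose $f$ is bifurcation-free. Take $\varphi$ from Lemma 1 and write $E^\pm_x=E^\pm(\ell_x)$. The family $\varphi_x(v)+\varphi_x(v')-y^2$ on $V\oplus V\oplus\mathbb R$ is also bifurcation-free. By Proposition 2, the two manifolds
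$$S\bigl((E^-_x\otimes\mathbb C)\oplus\mathbb C\bigr)\times S\bigl((E^+_x\otimes\mathbb C)\oplus\mathbb R\bigr),\qquad x=\pm1,$$
are $G$-diffeomorphic. Proposition 3 gives $2[E^-_{-1}]=2[E^-_1]$ in the free abelian group $RO(G)$. By (2), $\operatorname{sf}_G(L)=0$. ∎

## 5. Proof of Theorem B

We use two published results.

**The $J$-homomorphism.** If $m\equiv1,2\pmod8$, a vector bundle over $S^m$ with fibre homotopy trivial sphere bundle is stably trivial. For $m=1,2$ this follows from the classes $w_1,w_2$. The other cases are [Ad, Theorems 1.1 and 1.3].

**Higher Franz–Reidemeister torsion [Ig].** For each $j\ge1$ there is a characteristic class $\tau(E)\in H^{4j}(B;\mathbb R)$ of smooth bundles with closed orientable fibres over simply connected compact manifolds $B$. It vanishes on trivial bundles. For oriented vector bundles $\xi,\eta$ of ranks $p,r\geq2$, it satisfies
$$\tau(S(\xi))=\pm\tfrac12\zeta(2j+1)\operatorname{ch}_{4j}(\xi\otimes\mathbb C),$$
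$$\tau(S(\xi)\times_BS(\eta))=\chi(S^{r-1})\,\tau(S(\xi))+\chi(S^{p-1})\,\tau(S(\eta)).$$
Here $\zeta$ is the Riemann zeta function, $\chi$ is the Euler characteristic, and $\operatorname{ch}_{4j}$ has degree $4j$.

For $k=1$ the index is the spectral flow, so Theorem A applies. Let $k\ge2$, and suppose $f$ is bifurcation-free. Take $\varphi$ from Lemma 1. By adding a constant nondegenerate quadratic form in new variables, arrange that $\xi=E^-\oplus\mathbb R$ has even rank $p\ge2$ and $\eta=E^+\oplus\mathbb R$ has odd rank $r>p+k$. Proposition 2 gives a smooth bundle isomorphism
$$S(\xi)\times_{S^{k-1}}S(\eta)\cong S^{k-1}\times S^{p-1}\times S^{r-1}.\tag{6}$$
By (3), it suffices to show that $\xi$ is stably trivial. By Bott periodicity, only two cases need consideration.

*Case $k-1\equiv1,2\pmod 8$.* Since $r>k$, the bundle $S(\eta)$ has a section. Use it to embed $S(\xi)$ in the left side of (6), and then project to $S^{p-1}$. Since $r>p$, both maps induce isomorphisms on $H_{p-1}$ of the fibres. The composite thus has degree $\pm1$ on each fibre, so $S(\xi)$ is fibre homotopy trivial. Hence $\xi$ is stably trivial.

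*Case $k-1=4j$.* By (6),
$$0=\tau\bigl(S(\xi)\times_{S^{4j}}S(\eta)\bigr)=2\tau(S(\xi))=\pm\zeta(2j+1)\operatorname{ch}_{4j}(\xi\otimes\mathbb C).$$
The Chern character of the complexification is injective on $\widetilde{KO}(S^{4j})=\mathbb Z$. Hence $\xi$ is stably trivial. ∎

## 6. Proof of Theorem C

**Part 1.** Suppose that $f$ is bifurcation-free and $\operatorname{ch}_kL\ne0$. We construct a bifurcation-free family over $D^k$ with non-zero index, contradicting Theorem B.

*Coning off $A$.* Add a fixed nondegenerate quadratic form in infinitely many new variables, so that every $L_x$ lies in $\mathcal F$. Extend $f$ over $Y=X\cup CA$ as follows. Along the cone, first deform $f_a$ linearly to its quadratic part. Then use the contractibility of $\mathcal F^\times$ to deform it to a fixed nondegenerate form $q$. Let $f_y=q$ near the vertex $*$.

The extension is bifurcation-free. Its class $c=\operatorname{ch}_kL\in H^k(Y;\mathbb Q)\cong H^k(X,A;\mathbb Q)$ is non-zero. Choose a continuous function $\omega:Y\to[0,1]$ with $\omega(*)=0$ and with $\omega(y)=1$ whenever $f_y\neq q$.

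*Extension to the James construction.* Let $J_mY$ be the quotient of $Y^m$ that identifies words agreeing after deletion of the letters $*$. Put $N=2m+1$. Let $e:[0,m]\to S^{N-1}$ pass through the successive standard basis vectors at times $0,\frac12,1,\dots,m$, along quarter circles. Then $e(s)\perp e(s')$ whenever $|s-s'|\ge1$.

For $u\in H^N$ and $a\in\mathbb R^N$, write $a\cdot u=\sum_ja_ju_j$. For $y=(y_1,\dots,y_m)$, put $s_i=\omega(y_1)+\dots+\omega(y_i)$ and
$$\Phi_y(u)=\sum_{j=1}^Nq(u_j)+\sum_{i=1}^m(f_{y_i}-q)\bigl(e(s_i)\cdot u\bigr).$$

Only indices with $f_{y_i}\ne q$ contribute to the second sum. The corresponding $s_i$ differ pairwise by at least $1$, so the corresponding vectors $e(s_i)$ are orthonormal. Complete them to an orthonormal basis of $\mathbb R^N$. The form $\sum q(u_j)$ is $O(N)$-invariant. Hence, in this basis, $\Phi_y$ is a direct sum of functions $f_{y_i}$ and copies of $q$.

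It follows that $\Phi$ has Fredholm Hessians and has no non-zero critical point in a ball independent of $y$. Inserting a letter $*$ does not change the formula. So $\Phi$ descends to a bifurcation-free family over $J_mY$, nondegenerate at the base point.

*Its Chern character.* Let $\hat c\in H^k(J_mY;\mathbb Q)$ be $\operatorname{ch}_k$ of the Hessians of $\Phi$. Over $Y^m$, replace $\omega$ by $(1-t)\omega+t$ for $0\le t\le1$. This deforms $\Phi$, through families, to $f_{y_1}\oplus\dots\oplus f_{y_m}\oplus q\oplus\dots\oplus q$ in fixed coordinates. So $\hat c$ pulls back to $\sum_i\operatorname{pr}_i^*c$ on $Y^m$.

By James's theorem, $JY=\bigcup_mJ_mY$ is weakly equivalent to $\Omega\Sigma Y$. The map $H_*(Y^m;\mathbb Q)\to H_*(J_mY;\mathbb Q)$ is onto [H, §§3.C and 4.J]. Let $c'\in H^k(JY;\mathbb Q)$ be obtained by looping the suspended class $\Sigma c:\Sigma Y\to K(\mathbb Q,k+1)$. Since it is represented by a loop map extending $c$, it also pulls back to $\sum_i\operatorname{pr}_i^*c$. Hence $\hat c=c'|_{J_mY}$.

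*Passing to a sphere.* The suspension of the connected complex $Y$ is rationally a wedge of spheres [FHT, Theorem 24.5]. So $\Sigma c$ is non-zero on some map $S^{k+1}\to\Sigma Y$. For some $m$, its adjoint is represented by a based map $g:S^k\to J_mY$, and $g^*\hat c\ne0$. Pull $\Phi$ back along
$$(D^k,S^{k-1})\longrightarrow(S^k,*)\xrightarrow{\ g\ }(J_mY,*).$$
This is a bifurcation-free family with non-zero index, which is the required contradiction.

**Part 2.** Write $B=\operatorname{Bif}(f)$ and choose $x_0\in A$, so that $x_0\notin B$. If $X\setminus B$ is disconnected, then $H_1(X,X\setminus B;\mathbb Q)\ne0$.

Otherwise, every rational homology class of $X\setminus B$ is carried by a connected finite complex in $X\setminus B$ containing $x_0$. By Part 1, $\operatorname{ch}_kL$ vanishes on all these classes. So $H_k(X\setminus B;\mathbb Q)\to H_k(X;\mathbb Q)$ is not onto, and $H_k(X,X\setminus B;\mathbb Q)\ne0$.

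By Poincaré–Lefschetz duality, $\check H^{n-1}(B;\mathbb Q)$ or $\check H^{n-k}(B;\mathbb Q)$ is non-zero. In either case $\dim B\ge n-k$. This duality argument is the one used for $k=1$ in [PoW]. ∎

The hypothesis $A\ne\emptyset$ cannot be dropped. The family $f_x(u)+t^3+t|u|^2$ on $H\oplus\mathbb R$ is always bifurcation-free, and it has the same index in $KO^1(X)$ as $f$.

## 7. Proof of Theorem D

Let $V=\ker L_0$, which we may assume is non-zero. For $|x|\le\rho$ with $\rho$ small, (1) gives $T_x^*L_xT_x=\ell_x\oplus L'_x$. Here $\ell_0=0$, and $\ell_x$ is invertible for $x\ne0$. Restricting to this smaller disc changes neither invariant, and (2) and (3) hold for this splitting.

**Step 1: a null-homotopy.** Let $\mathcal Q$ be the space of invertible equivariant symmetric operators on $V$. Taking $E^-$ is a homotopy equivalence from $\mathcal Q$ to the space of invariant subspaces of $V$. We claim that $\ell$, restricted to $|x|=\rho$, extends to a map $\ell':\{|x|\le\rho\}\to\mathcal Q$.

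In case (a), $E^-(\ell_{-\rho})\cong E^-(\ell_\rho)$ by (2). The invariant subspaces of a given isomorphism type form a product of real, complex and quaternionic Grassmannians. This product is connected, so the extension exists.

In case (b), $E^-(\ell)$ is stably trivial by (3). The map $\operatorname{Gr}_p(\mathbb R^{p+r})\to BO$ is injective on $\pi_{k-1}$ when $p,r\ge k$. So the extension exists here too.

**Step 2: approximation by invertible families.** For $0<s\le\rho$, define
$$\hat\ell^{\,s}_x=\begin{cases}
\ell_x,& s\le|x|\le\rho,\\
\ell_{s^2x/|x|^2},& s^2/\rho\le|x|\le s,\\
\ell'_{\rho^2x/s^2},&|x|\le s^2/\rho,
\end{cases}
\qquad
\ell^s_x=\bigl(\|\ell_x\|+\max(0,s-|x|)\bigr)\frac{\hat\ell^{\,s}_x}{\|\hat\ell^{\,s}_x\|}.$$
Then $\ell^s_x$ lies in $\mathcal Q$, is continuous in $(s,x)$, and equals $\ell_x$ for $|x|\ge s$. Since $\ell_0=0$, it converges uniformly to $\ell_x$ as $s\to0$.

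Put $L^s_x=(T_x^*)^{-1}(\ell_x^s\oplus L'_x)T_x^{-1}$ for $|x|\le\rho$, and $L^s_x=L_x$ otherwise. These operators are invertible and continuous in $(s,x)$, and $L^s\to L$ uniformly.

**Step 3: the functional.** Choose $s_1>s_2>\dots\to0$, spaced so closely that the segment from $L_x^{s_j}$ to $L_x^{s_{j+1}}$ consists of invertible operators for all $x$ and $j$. Define $\Lambda(x,\sigma)=L_x^{s_1}$ for $\sigma\le0$. For $\sigma\ge0$, let $\Lambda$ traverse these segments in turn, using rescalings of one smooth step function that is constant near its ends.

Give each segment a duration of at least $1$, independent of $x$, and so long that
$$\|\partial_\sigma\Lambda\|\le\|\Lambda^{-1}\|^{-1}.$$
As $\sigma\to\infty$, we have $\Lambda\to L$, $\partial_\sigma\Lambda\to0$ and $\partial^2_\sigma\Lambda\to0$, uniformly in $x$. Set
$$f_x(u)=\tfrac12\bigl\langle\Lambda(x,-\log|u|)\,u,\,u\bigr\rangle,\qquad f_x(0)=0.$$
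This function is $G$-invariant. For $u\ne0$,
$$\nabla f_x(u)=\Lambda u-\frac{\langle(\partial_\sigma\Lambda)u,u\rangle}{2|u|^2}\,u,\qquad
D^2f_x(u)=\Lambda+O\bigl(\|\partial_\sigma\Lambda\|+\|\partial_\sigma^2\Lambda\|\bigr).$$
Hence $f$ is a continuous family of $C^2$ functions with Hessians $L_x$ at $0$. Finally, for $u\neq0$,
$$|\nabla f_x(u)|\ge\tfrac12\|\Lambda^{-1}\|^{-1}|u|>0.\qquad∎$$
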